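\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,a4wide,hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Sharp interior regularity for variable-growth total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

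\begin{document}
\maketitle

\begin{abstract}
We prove an interior gradient estimate for bounded $BV$ local minimisers of $\int\varphi(x,|Du|)$ in every dimension. The growth of $\varphi$ may be linear on part of the domain and arbitrarily fast elsewhere. The structural hypothesis is $|\nabla_x\varphi'|+\varphi'/t\le\kappa(t)t^2\varphi''$ with $\int^\infty \dd t/(t\kappa(t))=\infty$, and the integral condition is necessary. For the area functional with an added phase $a(x)|Du|^q$, the threshold between Lipschitz regularity and jumps is that $a$ vanishes to order $q+1$. For a variable exponent reaching $1$, it is $p\in C^{1,1}$. For the double-phase total variation, we show that under the same optimal order of vanishing the singular set obeys the maximum principle for minimal hypersurfaces. In particular, it is empty if $\{a=0\}$ is compact or $\cH^{n-1}$-negligible.
\end{abstract}

\section{Introduction}

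Total variation has been a standard regulariser in image restoration since the work of Rudin, Osher and Fatemi \cite{ROF}. It allows sharp edges, but it does not distinguish between places where edges are wanted and places where they are not. A natural remedy is an integrand that grows linearly only in a chosen region. This idea has led to variable exponent models \cite{CLR,HHL} and to the double-phase integrand
\begin{equation}\label{eq:dp}
\varphi_{\rm dp}(x,t)=t+a(x)\frac{t^q}{q},\qquad a\ge0,\quad q>1,
\end{equation}
see \cite{HH,GLM2,MY}. A common framework is the variable-growth total variation $\TV_\varphi$ of Eleuteri, Harjulehto and H\"ast\"o. Under the assumptions of \cite[Theorem 6.4]{EHH}, $\TV_\varphi(v)$ is the total mass of the measure
\begin{equation}\label{eq:measure}
\varphi(|Dv|)=\varphi(x,|\nabla v|)\,\mathcal L^n+\varphi'_\infty\,|D^sv|,\qquad
\varphi'_\infty(x)=\lim_{t\to\infty}\frac{\varphi(x,t)}{t}.
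\end{equation}
G\'orny, {\L}asica and Matsoukas \cite{GLM} characterised the subdifferential of $\TV_\varphi$, and with it the Euler--Lagrange equation.

These results do not describe the solutions. Formula \eqref{eq:measure} confines edges to the \emph{linear phase} $\{\varphi'_\infty<\infty\}$, but it does not say whether a minimiser will have an edge there. We study this question for bounded local minimisers. They correspond to the homogeneous Euler--Lagrange equation, which governs inpainting, for instance.

Regularity under variable growth is well understood when the lower growth exponent exceeds $1$, see \cite{AM,CM,HO}. It was extended to nearly linear growth, such as $t\log(1+t)+a(x)t^q$, in \cite{DM}. Most recently, De Filippis, De Filippis and H\"ast\"o \cite{DDH} treated a general class including $(t\log(1+t))^{p(x)}$ with $p\ge1$. In all these works the integrand is superlinear at every point.

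At exactly linear growth, the basic result is the gradient estimate of Bombieri, De Giorgi and Miranda \cite{BDM} for the area functional. It was generalised by Ladyzhenskaya and Ural'tseva \cite{LU70} and by Simon \cite{Simon}; see \cite{DF,BGS} for recent work on the admissible degeneracy. Dependence on $x$ is delicate here: a weight that is almost $C^2$ in front of the area integrand can already produce jumps \cite{GMS}. Sobolev regularity for non-autonomous integrands of linear growth is studied in \cite{FPS}. We know of no earlier gradient estimate that holds across the transition from linear to superlinear growth.

Our first result, Theorem~\ref{thm:lip}, is such an estimate. With primes denoting derivatives in $t$, it states that bounded local minimisers are locally Lipschitz if
\begin{equation}\tag{N}\label{N}
|\nabla_x\varphi'(x,t)|+\frac{\varphi'(x,t)}{t}\le\kappa(t)\,t^2\varphi''(x,t)\qquad\text{for } t\ge1,
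\end{equation}
where $\kappa$ is non-decreasing, $\kappa(t)/t$ is non-increasing and
\begin{equation}\tag{O}\label{O}
\int_1^\infty\frac{\dd t}{t\,\kappa(t)}=\infty.
\end{equation}
There is no upper bound on the growth of $\varphi$, no dimensional restriction, and no assumption excluding the Lavrentiev phenomenon. Whenever \eqref{O} fails, some integrand satisfying \eqref{N} up to a constant factor has a minimiser with a jump. For $\sqrt{1+t^2}+a(x)t^q$ with $a=|x_n|^\alpha$, it follows that all bounded local minimisers are locally Lipschitz if and only if $\alpha\ge q+1$. For $(1+t^2)^{p(x)/2}$ with $p\ge1$, they are locally Lipschitz if $p\in C^{1,1}$, and they can jump if $p\in C^{1,\gamma}$ with $\gamma<1$.

The integrand \eqref{eq:dp} violates \eqref{N} on $\{a=0\}$, and minimisers can jump across area-minimising boundaries contained in that set. Our second result, Theorem~\ref{thm:prop}, shows that all singularities behave like such boundaries. If $a^{1/(q+1)}$ is Lipschitz, then the set where a minimiser is not Lipschitz satisfies the maximum principle for minimal hypersurfaces, in the sense of White \cite{White}. Thus an edge cannot be confined to a compact set, and an edge lying in a smooth hypersurface can neither end nor have non-zero mean curvature. The exponent $q+1$ is again optimal.

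Both theorems follow from one two-point inequality, which bounds the distance between level sets from below. The equation is never differentiated. The two-point technique goes back to Kruzhkov and to Ishii and Lions \cite{IL}; see \cite{Barles} for its use on the mean curvature equation, and \cite{AX}. The idea of a cut-off which depends on the height of the solution is Korevaar's \cite{Korevaar}, and \eqref{N}--\eqref{O} is a version of Nagumo's condition for ordinary differential equations \cite{Nagumo}. Two observations adapt these ideas to variable growth. After division by $\varphi'$, the tangential part of the equation is the mean curvature of the level sets, whatever $\varphi$ is. Moreover, the substitution $1/t\mapsto1/t+1/k$ approximates $\varphi$ from below by integrands of linear growth which still satisfy \eqref{N}.

We treat only scalar, locally bounded minimisers without a fidelity term. We also do not show that the singular set in Theorem~\ref{thm:prop} is always a union of minimal hypersurfaces.

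Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:results} contains the two theorems, and Section~\ref{sec:particular} contains the model cases and the counterexamples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^n$ is open and $n\ge2$. We refer to \cite{AFP} for functions of bounded variation.

\begin{defn}
A function $\varphi\colon\Omega\times[0,\infty)\to[0,\infty)$ is \emph{admissible} if it is continuous, $\varphi(x,\cdot)$ is convex, $\varphi(x,0)=0$, and the right derivative $\varphi'=\partial_t\varphi$ is positive and locally Lipschitz on $\Omega\times[1,\infty)$.
\end{defn}

We take \eqref{eq:measure} as the definition of the energy. On open sets it is lower semicontinuous under weak* convergence in $BV$, by Reshetnyak's theorem \cite[Theorem 2.38]{AFP} applied to the pair $(Dv,\mathcal L^n)$.

\begin{defn}
A function $u\in BV_{\rm loc}(\Omega)$ is a \emph{local minimiser for $\varphi$} if $\varphi(|Du|)$ is locally finite and $\varphi(|Du|)(U)\le\varphi(|Dv|)(U)$ for all open $U\Subset\Omega$ and $v\in BV_{\rm loc}(\Omega)$ with $\supp(u-v)\Subset U$. Its \emph{singular set} $S_u^{\rm Lip}$ consists of the points having no neighbourhood in which $u$ has a Lipschitz representative.
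\end{defn}

The symbol $\kappa$ always denotes a non-decreasing function $(0,\infty)\to[1,\infty)$, constant on $(0,1]$, such that $\kappa(t)/t$ is non-increasing. Condition \eqref{N} is required almost everywhere.

\begin{remark}
In one dimension, increasing solutions satisfy $\varphi'(x,u')=c$. The inverse function therefore solves an ordinary differential equation $\dd x/\dd u=v_c(x)$. Condition \eqref{N} gives $|v_c'|\le\kappa(1/v_c)$ where $v_c\le1$. Then \eqref{O} is the Osgood condition which prevents $x(u)$ from reaching a zero of $v_c$, that is, prevents a jump of $u$.
\end{remark}

For a symmetric matrix $Q$, let $\tr_{n-1}Q$ be the sum of its $n-1$ smallest eigenvalues. It equals the least trace of $Q$ on a hyperplane.

\begin{defn}[\cite{White}]
A relatively closed set $S\subset\Omega$ is an \emph{$(n-1,0)$ set} if $\tr_{n-1}D^2\psi(x_0)\le0$ whenever $\psi$ is $C^2$ and $\psi|_S$ has a local maximum at $x_0$.
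\end{defn}

Supports of stationary $(n-1)$-varifolds have this property \cite{White}. The following facts are known.

\begin{lem}\label{lem:white}
Let $S\ne\emptyset$ be an $(n-1,0)$ set in $\Omega$. Then:
\begin{itemize}
\item[(i)] $S$ is not compact;
\item[(ii)] $\cH^{n-1}(S)>0$;
\item[(iii)] if $S$ is contained in a smooth, connected, properly embedded hypersurface $\Gamma\subset\Omega$, then $S=\Gamma$ and $\Gamma$ is minimal.
\end{itemize}
\end{lem}

\begin{proof}
For (i) take $\psi=|x|^2$. Part (iii) is White's constancy theorem, together with the fact that a smooth $(n-1,0)$ set is minimal \cite{White}.

Statements of type (ii) are due to Santilli \cite{Santilli}; we give a short proof. Work in a small ball centred on $S$. The function $F=\frac12\dist(\cdot,S)^2$ is semiconcave. Hence at almost every $x$ it has a second-order expansion with some Hessian $Q$, and the nearest point map $\pi=\mathrm{id}-\nabla F$ is approximately differentiable with differential $I-Q$. Suppose that $Q=I$ on a two-dimensional subspace, with orthogonal projection $\Pi$. For $\pi(x)+z\in S$ we have $F(x+n\Pi z)\le\frac12|x+n\Pi z-\pi(x)-z|^2$. Expanding both sides gives
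\[
(x-\pi(x))\cdot z+n|\Pi z|^2-|z|^2\le0\qquad\text{for small such } z.
\]
The Hessian of the left-hand side has $\tr_{n-1}=2$, a contradiction. So $\pi$ has rank at least $n-1$ almost everywhere. By Fubini's theorem and the area formula, its image has positive $\cH^{n-1}$ measure.
\end{proof}

\section{Results}\label{sec:results}

We first approximate an arbitrary bounded local minimiser by solutions of smooth problems. We then prove the two-point inequality for smooth solutions and deduce the two theorems from it.

\subsection{Preliminary lemmata}

Let $\varphi$ be admissible, $k\ge2$ and $0<\eps<1$. We define $\varphi_k$ and $\varphi_{k,\eps}$ to vanish at $t=0$ and to have the derivatives
\begin{align*}
\varphi_k'(x,t)&=\varphi'\big(x,(1/t+1/k)^{-1}\big),\\
\varphi_{k,\eps}'(x,t)&=\chi(t/\eps)\iint\varphi_k'(x-z,st)\,\varrho_\eps(z)\,j_\eps(s)\,\dd z\,\dd s+\eps t.
\end{align*}
Here $\varrho_\eps$ is a standard mollifier, and $j_\eps$ is a smooth probability density supported in $(1-\eps/2,1)$. The function $\chi$ is smooth and non-decreasing, with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$.

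\begin{lem}\label{lem:reg}
Let $U\Subset\Omega$ and $\eps<\dist(U,\partial\Omega)$. The following statements hold for $x,y\in U$.
\begin{itemize}
\item[(i)] As $k\to\infty$, $\varphi_k\uparrow\varphi$ and $(\varphi_k)'_\infty=\varphi'(\cdot,k)\uparrow\varphi'_\infty$. For fixed $k$,
\[
\sup_{|x-y|\le\eps,\;t\ge0}\frac{|\varphi_k(x,t)-\varphi_k(y,t)|+|\varphi_{k,\eps}(x,t)-\eps t^2/2-\varphi_k(x,t)|}{1+t}\to0\quad\text{as }\eps\to0.
\]
\item[(ii)] The function $A=\varphi'_{k,\eps}$ is smooth and equals $\eps t$ near $t=0$. It satisfies $\eps\le A/t\le C$, $\eps\le\partial_tA\le C$ and $|\nabla_xA|\le Ct$, with $C$ depending on $k$ and $\eps$.
\item[(iii)] If $\varphi$ satisfies \eqref{N}, then $\varphi_{k,\eps}$ satisfies \eqref{N} for $t\ge4$, with the same $\kappa$.
\item[(iv)] Let $\varphi=\varphi_{\rm dp}$, with $a^{1/(q+1)}$ Lipschitz in $\Omega$. There is $C_0$, depending only on $q$ and this Lipschitz constant, such that for $t\ge4$ and all $\lambda>0$
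\begin{equation}\label{eq:D}
|\nabla_xA|\le\lambda t^2\partial_tA+C_0\lambda^{-q}\Big(\frac2t+\frac1k\Big),\qquad 0\le A-1\le C_0\,t^2\partial_tA.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
The first claim in (i) follows by monotone convergence. For $t\ge2$, the argument $(1/t+1/k)^{-1}$ lies in $[1,k]$, where $\varphi'$ is Lipschitz. The map $x\mapsto\varphi_k'(x,\cdot)\in L^1(0,2)$ is continuous, because derivatives of pointwise convergent convex functions converge almost everywhere. This controls the first term in the supremum. The second is controlled by the first, since $\varphi_k'$ is bounded, $|1-s|\le\eps$, and $\chi$ changes the primitive by $O(\eps)$. Part (ii) follows from the boundedness and monotonicity of $\varphi_k'$.

Now fix $z$ and $s$, and put $\tau=(1/(st)+1/k)^{-1}$. For $t\ge4$,
\[
1\le\tau\le t,\qquad \frac1\tau\le\frac2t+\frac1k,\qquad t^2\frac{\dd\tau}{\dd t}=\frac{\tau^2}{s}\ge\tau^2.
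\]
Thus $t^2\partial_t[\varphi'(x-z,\tau)]\ge\tau^2\varphi''(x-z,\tau)$, and \eqref{N} passes from $\varphi'$ to $\varphi'(x-z,\tau)$. It is preserved by averaging and by adding $\eps t$. This proves (iii).

For (iv), write $a=\rho^{q+1}$ and $L=\Lip\rho$. Then
\[
|\nabla_x\varphi'|\le(q+1)L\,(\rho t)^q/t,\qquad t^2\varphi''=(q-1)(\rho t)^{q+1}/t.
\]
Distinguishing whether $\rho t$ exceeds $(q+1)L/(\lambda(q-1))$, we get $|\nabla_x\varphi'|\le\lambda t^2\varphi''+C_0\lambda^{-q}/t$. Also $0\le\varphi'-1\le t^2\varphi''/(q-1)$ for $t\ge1$. These inequalities pass to $A$ as before, if we take $C_0\ge\max\{1,1/(q-1)\}$.
\end{proof}

We also allow a weight $e^\beta$ with $\beta\in C^{1,1}_{\rm loc}(\Omega)$.

\begin{lem}\label{lem:approx}
Let $\varphi$ be admissible, let $u$ be a local minimiser for $e^\beta\varphi$ with $0\le u\le M$, and let $B\Subset\Omega$ be a ball. There are $\eps_k\to0$ and $g_k\in C^\infty(\overline B)$, with $0\le g_k\le M$ and $g_k\to u$ in $L^2(B)$, such that the energies $\cE_k(v)=\int_Be^\beta\varphi_{k,\eps_k}(x,|\nabla v|)\,\dd x$ satisfy
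\[
o_k:=\cE_k(g_k)-\min\big\{\cE_k(v):v\in g_k+W^{1,2}_0(B)\big\}\to0.
\]
\end{lem}

\begin{proof}
Choose a ball $B'$ with $B\Subset B'\Subset\Omega$ and $\varphi(|Du|)(\partial B')=0$, and put $I=\int_{B'}e^\beta\,\dd\varphi(|Du|)$. For fixed $k$, Jensen's inequality with frozen $x$ and Lemma~\ref{lem:reg}(i) give
\[
\limsup_{\delta\to0}\int_{B'}e^\beta\varphi_k(x,|\nabla(u*\varrho_\delta)|)\,\dd x\le\int_{\overline{B'}}e^\beta\,\dd\varphi_k(|Du|)\le I.
\]
So we can choose first $g_k=u*\varrho_{\delta_k}$ and then $\eps_k$, with $\delta_k,\eps_k<1/k$, such that
\[
\int_{B'}e^\beta\varphi_{k,\eps_k}(x,|\nabla g_k|)\,\dd x\le I+\frac1k,\qquad \varphi_{k,\eps_k}\ge\varphi_k-\frac{1+t}k\quad\text{on }B'.
\]
Let $v_k$ attain the minimum, and extend it by $g_k$ to $B'$. By truncation, $0\le v_k\le M$. Since $\varphi_k\ge\varphi_2\ge ct-C$ on $B'$ with $c>0$, the sequence $v_k$ is bounded in $BV(B')$. Every subsequence therefore has a further subsequence converging in $L^1$ to some $v$ with $v=u$ on $B'\setminus B$. Along it, lower semicontinuity gives
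\[
\liminf_{k\to\infty}\int_{B'}e^\beta\varphi_{k,\eps_k}(x,|\nabla v_k|)\,\dd x\ge\int_{B'}e^\beta\,\dd\varphi_j(|Dv|)\qquad\text{for every }j.
\]
As $j\to\infty$, the right-hand side increases to $\int_{B'}e^\beta\,\dd\varphi(|Dv|)$. This is at least $I$, by the minimality of $u$. Hence $o_k\to0$.
\end{proof}

Let $\theta\ge0$, and let $f$ be smooth with $0\le f\le M$. The minimiser $w$ of
\begin{equation}\label{eq:penal}
\cE_k(v)+\frac\theta2\int_B(v-f)^2\,\dd x\qquad\text{over } g_k+W^{1,2}_0(B)
\end{equation}
satisfies $0\le w\le M$. By Lemma~\ref{lem:reg}(ii), its Euler--Lagrange equation is uniformly elliptic. The De Giorgi--Nash and Schauder theories \cite[Chapter 4]{LU68} then give $w\in C^2(B)$. Where $\nabla w\ne0$, we write $W=|\nabla w|$, $\nu=\nabla w/W$ and $H=\Div\nu$. With $A=\varphi'_{k,\eps_k}$ evaluated at $(x,W)$, the equation reads
\begin{equation}\label{eq:EL}
H+\frac{\partial_tA}{A}\,D^2w[\nu,\nu]+\Big(\frac{\nabla_xA}{A}+\nabla\beta\Big)\cdot\nu=\frac FA,\qquad F=\theta e^{-\beta}(w-f).
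\end{equation}
Note that $WH$ is the trace of $D^2w$ on $\nu^\perp$.

\subsection{The two-point inequality}\label{sec:twopoint}

Let $\kappa$ satisfy \eqref{O}, and let $K\ge1$ and $\eta>0$. The function $\omega(s)=Ks\kappa(2/s)$ is continuous and non-decreasing. By \eqref{O}, $\omega(0^+)=0$ and $\int_0\dd s/\omega(s)=\infty$. Define $V=0$ on $(-\infty,0]$, and define $V(\sigma)$ for $\sigma>0$ by
\[
\int_0^{V(\sigma)}\frac{\dd s}{\omega(s)+\sqrt{\eta s}}=\sigma.
\]
Then $V\in C^1(\R)$ is convex and $V'=\omega(V)+\sqrt{\eta V}$. In particular,
\begin{equation}\label{eq:V}
V'\ge K\kappa(2/V)\,V\ge V>0\qquad\text{on }(0,\infty).
\end{equation}
The role of \eqref{O} is to ensure that $V(\sigma)\to0$ and $V'(\sigma)\to0$ as $\eta\to0$, for each fixed $\sigma$.

Let $B_r\subset B_{2r}\Subset B$ be concentric balls. Let $\psi\in C^2(\overline{B_r})$ satisfy $|\nabla\psi|\le P$ and $|D^2\psi|\le P$, where $P\ge1$. Let $\gamma\in C^1([0,M])\cap C^2((0,M])$ be convex, with $\gamma(0)=0$ and $1\le\gamma'\le G$. Our lower barrier for the distance between two level sets whose heights differ by $m$ is
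\[
\delta(x,m)=\int_{\psi(x)}^{\psi(x)+\gamma(m)}V(\sigma)\,\dd\sigma,\qquad x\in\overline{B_r},\quad 0\le m\le M.
\]
Put $\sigma_*=\max\psi+\gamma(M)$. We take $\eta$ so small that
\begin{equation}\label{eq:small}
20PG\,V(\sigma_*)\le1,\qquad 3P^4V(\sigma_*)V'(\sigma_*)\le1,\qquad GM\,V(\sigma_*)<r.
\end{equation}

Let $w$ be the minimiser of \eqref{eq:penal}, and let $h$ be the least non-negative number such that
\begin{equation}\label{eq:h}
\delta\big(x,(w(x)-w(y)-h)_+\big)\le|x-y|\qquad\text{for all }x\in\overline{B_r},\ y\in\overline{B_{2r}}.
\end{equation}
Suppose that $h>0$. Take pairs violating \eqref{eq:h} for $h'\uparrow h$. A limit pair $(x_1,x_2)$ gives equality in \eqref{eq:h} and has $w(x_1)-w(x_2)\ge h$, so $x_1\ne x_2$. We call it a \emph{contact pair}, and set
\begin{gather*}
m=w(x_1)-w(x_2)-h,\qquad d=|x_1-x_2|=\delta(x_1,m),\\
\sigma=\psi(x_1)+\gamma(m),\qquad v=V(\sigma),\qquad v_0=V(\psi(x_1)).
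\end{gather*}
Since $d>0$, we have $m>0$ and $v>0$. Moreover,
\begin{equation}\label{eq:basic}
d\le Gmv<r,\qquad v-v_0\ge(1-e^{-m})v\ge\frac{mv}{1+M},\qquad (v-v_0)^2\le2V'(\sigma)\,d.
\end{equation}
The second inequality follows from $V'\ge V$. For the third, write $(v-v_0)^2=2\int_{\psi(x_1)}^\sigma(V-v_0)V'$ and use that $V'$ is non-decreasing. The first shows that $x_2\in B_{2r}$.

A subscript $i\in\{1,2\}$ will denote evaluation at $x_i$, or at $(x_i,W_i)$. We put
\[
\cB=\frac{t^2\partial_tA}{A},\qquad\cD=\frac{|\nabla_xA|}{A},\qquad\Lambda=\gamma'(m)\frac{V'(\sigma)}{V(\sigma)}+\frac{\gamma''(m)}{\gamma'(m)}.
\]

\begin{lem}\label{lem:twopoint}
Let $(x_1,x_2)$ be a contact pair with $x_1\in B_r$, and let $\mu=W_1/W_2$. Then
\begin{equation}\label{eq:first}
W_2=\frac1{\gamma'(m)v},\qquad|\mu-1|\le|\mu\nu_1-\nu_2|\le P(v-v_0)\le\frac1{20},\qquad W_1,W_2\ge19P,
\end{equation}
and
\begin{multline}\label{eq:key}
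\mu\Big(\frac\Lambda2\cB_1-\cD_1\Big)+(\Lambda\cB_2-\cD_2)+(v-v_0)\big(\tr_{n-1}D^2\psi(x_1)-1\big)\\
\le\mu\nabla\beta(x_1)\cdot\nu_1-\nabla\beta(x_2)\cdot\nu_2-\mu\frac{F_1}{A_1}+\frac{F_2}{A_2}.
\end{multline}
\end{lem}

\begin{proof}
The function $\delta(x,w(x)-w(y)-h)-|x-y|$ is $C^2$ near $(x_1,x_2)$ and has a local maximum there. At $(x_1,m)$,
\[
\delta_m=\gamma'v,\qquad\delta_{mm}=\Lambda\delta_m\ge\gamma'V'(\sigma)\ge v,\qquad p:=\nabla_x\delta=(v-v_0)\nabla\psi.
\]
Furthermore $|\nabla_x\delta_m|\le P\delta_{mm}$, and the convexity of $V$ gives $D^2_x\delta\ge(v-v_0)D^2\psi$.

Let $e=(x_1-x_2)/d$. The first-order conditions are $\delta_m\nabla w(x_1)=e-p$ and $\delta_m\nabla w(x_2)=e$. Thus $\nu_2=e$ and $\mu\nu_1=e-p$, and \eqref{eq:first} follows from \eqref{eq:small}.

Let $\Pi$ be the orthogonal projection onto $e^\perp$. For $X,Y\in\R^n$, put $\ell=\nabla w(x_1)\cdot X-\nabla w(x_2)\cdot Y$. The second-order condition is
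\begin{multline}\label{eq:second}
\delta_m\big(D^2w(x_1)[X,X]-D^2w(x_2)[Y,Y]\big)+\delta_{mm}\ell^2\\
+2\ell\,\nabla_x\delta_m\cdot X+D^2_x\delta[X,X]\le\frac{|\Pi(X-Y)|^2}{d}.
\end{multline}
Let $\vartheta\in[0,\pi/2)$ be the angle between $\nu_1$ and $e$. We have $\sin\vartheta=|\Pi\nu_1|\le P(v-v_0)/\mu$, so \eqref{eq:basic} and \eqref{eq:small} give
\begin{equation}\label{eq:angle}
\frac{\sin^2\vartheta}{d}\le3P^2V'(\sigma),\qquad\frac{\sin^4\vartheta}{d}\le3P^4V'(\sigma)(v-v_0)^2\le v-v_0.
\end{equation}

\emph{Normal directions.} Taking $X=0$ and $Y=e$ in \eqref{eq:second} yields
\begin{equation}\label{eq:normal2}
D^2w(x_2)[\nu_2,\nu_2]\ge\Lambda W_2^2.
\end{equation}
Taking $X=\nu_1$ and $Y=0$ yields
\[
\delta_mD^2w(x_1)[\nu_1,\nu_1]\le-\delta_{mm}\big(W_1^2-2PW_1-P-3P^2\big).
\]
Since $W_1\ge19P$, we conclude that
\begin{equation}\label{eq:normal1}
D^2w(x_1)[\nu_1,\nu_1]\le-\tfrac12\Lambda W_1^2.
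\end{equation}

\emph{Tangential directions.} Choose an orthonormal basis $Y_1,\dots,Y_{n-1}$ of $e^\perp$ such that $\nu_1=\cos\vartheta\,e+\sin\vartheta\,Y_1$. Put $X_1=\cos\vartheta\,Y_1-\sin\vartheta\,e$, and $X_i=Y_i$ for $i\ge2$. The $X_i$ form an orthonormal basis of $\nu_1^\perp$, and $\ell=0$ for each pair $(X_i,Y_i)$. The right-hand side of \eqref{eq:second} vanishes for $i\ge2$. For $i=1$ it equals $(1-\cos\vartheta)^2/d\le\sin^4\vartheta/d$. Summing over $i$ and using $\delta_mW_1=\mu$, $\delta_mW_2=1$ and \eqref{eq:angle}, we obtain
\begin{equation}\label{eq:tangential}
\mu H_1-H_2+(v-v_0)\tr_{n-1}D^2\psi(x_1)\le v-v_0.
\end{equation}
Finally, substitute $H_1$ and $H_2$ from \eqref{eq:EL} into \eqref{eq:tangential}, and use \eqref{eq:normal2} and \eqref{eq:normal1}. This gives \eqref{eq:key}.
\end{proof}

\subsection{Interior gradient estimate}

\begin{thm}\label{thm:lip}
Let $\varphi$ be admissible, assume \eqref{N} and \eqref{O}, and let $\beta\in C^{1,1}_{\rm loc}(\Omega)$. Then every locally bounded local minimiser $u$ for $e^\beta\varphi$ is locally Lipschitz.

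More precisely, let $\operatorname{osc}_\Omega u\le M$ and $B_{3r}(x_0)\Subset\Omega$, and let $b$ bound $|\nabla\beta|$ and $\Lip\nabla\beta$ on $B_{3r}(x_0)$. Then the Lipschitz constant of $u$ on the ball of centre $x_0$ and radius $r_0=r/\sqrt{M+2}$ is bounded in terms of $n$, $\kappa$, $M$, $r$ and $b$ only.
\end{thm}

\begin{proof}
It suffices to prove the second statement, and we may assume $0\le u\le M$. Apply Lemma~\ref{lem:approx} on $B=B_{3r}(x_0)$, and let $w=w_k$ minimise \eqref{eq:penal} with $\theta=0$.

{\bf Step 1.} We bound $\nabla w$ independently of $k$. In Section~\ref{sec:twopoint}, take
\[
\gamma(m)=m,\qquad\psi(x)=2-(M+2)\frac{|x-x_0|^2}{r^2}.
\]
Then $G=1$, and $P$ depends only on $M$ and $r$. Put $K=2+nP+b(P+M)$, and fix $\eta$ satisfying \eqref{eq:small}.

Suppose that $h>0$, and take a contact pair. On $\partial B_r$ we have $\psi=-M$ and hence $\delta=0$. So $x_1\in B_r$ and Lemma~\ref{lem:twopoint} applies. Since $4\le W_i\le2/v$, inequality \eqref{eq:V} and Lemma~\ref{lem:reg}(iii) give
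\[
\Lambda\cB_i\ge K\kappa(W_i)\cB_i\ge K\Big(\cD_i+\frac1{W_i}\Big),\qquad i=1,2.
\]
As $K\ge2$ and $W_2=1/v$, the left-hand side of \eqref{eq:key} is at least $Kv-nPv$. Since $F=0$, its right-hand side equals
\[
\nabla\beta(x_1)\cdot(\mu\nu_1-\nu_2)+(\nabla\beta(x_1)-\nabla\beta(x_2))\cdot\nu_2\le b(P+M)v.
\]
This contradicts the choice of $K$, so $h=0$. On $B_{r_0}$ we have $\psi\ge1$ and thus $\delta(x,m)\ge V(1)m$. Now \eqref{eq:h} gives
\[
|\nabla w_k|\le L:=1/V(1)\qquad\text{on }B_{r_0}.
\]
Note that $L\ge20$ by \eqref{eq:small}.

{\bf Step 2.} We transfer the bound to $u$. Write $A=\varphi'_{k,\eps_k}$. Testing the Euler--Lagrange equation of $w_k$ with $g_k-w_k$ and using the Cauchy--Schwarz inequality, we find
\[
o_k\ge\int_Be^\beta\int_{|\nabla w_k|}^{|\nabla g_k|}\big(A(x,t)-A(x,|\nabla w_k|)\big)\,\dd t\,\dd x.
\]
The inner integral is non-negative. On $B_{r_0}$ it is at least $(A(x,2L)-A(x,L))(|\nabla g_k|-2L)_+$. By Lemma~\ref{lem:reg}(iii),
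\[
A(x,2L)-A(x,L)\ge\frac{A(x,L)}{8L^2\kappa(2L)}\ge c>0.
\]
Here $c$ is independent of $k$, because $A(x,L)$ is bounded below by the minimum of $\varphi'(\cdot,1)$ near $\overline B$. Hence $(|\nabla g_k|-2L)_+\to0$ in $L^1(B_{r_0})$. Since $g_k\to u$, it follows that $|Du|\le2L\,\mathcal L^n$ on $B_{r_0}$.
\end{proof}

\subsection{Propagation of singularities}

We turn to $\varphi_{\rm dp}$, with $\beta=0$. This integrand is not strictly convex, so Step~2 above is unavailable. We use a vanishing fidelity term to select the given minimiser instead.

\begin{lem}\label{lem:select}
Let $a^{1/(q+1)}$ be bounded and Lipschitz, let $u$ be a local minimiser for $\varphi_{\rm dp}$ with $0\le u\le M$, and let $B\Subset\Omega$ be a ball. There are minimisers $w_j$ of \eqref{eq:penal}, with parameters $k_j$, $\theta_j>0$ and $f_j$, such that
\[
\theta_j\to0,\qquad\theta_j\Lip f_j\le1,\qquad k_j\theta_j\to\infty,
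\]
and $w_j\to u$ in $L^2(B)$ and locally uniformly in $B\setminus S_u^{\rm Lip}$.
\end{lem}

\begin{proof}
Put $f_j=g_j$ and $\theta_j=1/(j+\Lip g_j)$. Choose $k_j\ge j/\theta_j$ with $o_{k_j}\le\theta_j/j$. Comparing $w_j$ with $g_{k_j}$ in \eqref{eq:penal} gives
\[
\|w_j-g_j\|_{L^2(B)}^2\le2/j+\|g_{k_j}-g_j\|^2_{L^2(B)}\to0.
\]

The uniform convergence follows from De Giorgi's iteration. Let $s=\max\{q,2\}$. Uniformly in $j$, the functions $A=\varphi'_{k_j,\eps_{k_j}}$ satisfy $A\le C(1+t)^{s-1}$ and $tA\ge t-4$. Being monotone, they also satisfy $A(t)Z\le\frac12A(t)t+A(2Z)Z$ for $Z\ge0$. Let $l\ge0$, and let $0\le\zeta\le1$ be a cut-off function. Test the equation with $(w_j-l)_+\zeta^s$ and take $Z=sM|\nabla\zeta|/\zeta$. This gives
\[
\int_B\big|\nabla\big((w_j-l)_+\zeta^s\big)\big|\,\dd x\le C\big(1+\|\nabla\zeta\|_\infty^s\big)\,|\{w_j>l\}\cap\supp\zeta|.
\]
Let $B_{2R}\Subset B$ be any ball, let $\epsilon>0$, and put
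\[
l_i=\operatorname*{ess\,sup}_{B_{2R}}u+(2-2^{-i})\epsilon,\qquad Y_i=|\{w_j>l_i\}\cap B_{(1+2^{-i})R}|.
\]
The Sobolev inequality yields $Y_{i+1}\le C^{i+1}Y_i^{n/(n-1)}$, with $C$ independent of $i$ and $j$. Since $Y_0\to0$ as $j\to\infty$, for large $j$ we get $Y_i\to0$. That is, $w_j\le\operatorname{ess\,sup}_{B_{2R}}u+2\epsilon$ on $B_R$. The same argument applies to $M-w_j$. As $u$ is continuous outside $S_u^{\rm Lip}$, the claim follows.
\end{proof}

\begin{thm}\label{thm:prop}
Let $q>1$, let $a^{1/(q+1)}$ be locally Lipschitz, and let $u$ be a locally bounded local minimiser for $\varphi_{\rm dp}$. Then $S=S_u^{\rm Lip}$ is contained in $\{a=0\}$, and it is an $(n-1,0)$ set.
\end{thm}

\begin{proof}
Near a point where $a>0$, condition \eqref{N} holds with a constant $\kappa$. So $S\subset\{a=0\}$ by Theorem~\ref{thm:lip}.

Suppose that $\psi_0|_S$ has a local maximum at $x_0$ and that $\tr_{n-1}D^2\psi_0(x_0)>0$. After shrinking $\Omega$ and adding a constant to $u$, the assumptions of Lemma~\ref{lem:select} hold. Subtract $\psi_0(x_0)+c|x-x_0|^2$ from $\psi_0$, with $c>0$ small. We then find a ball $B=B_{3r}(x_0)\Subset\Omega$ such that
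\[
\psi_0(x_0)=0,\qquad\psi_0<0\ \text{ on }S\cap\partial B_r,\qquad\tr_{n-1}D^2\psi_0>0\ \text{ on }\overline{B_r}.
\]
In Section~\ref{sec:twopoint}, take $K=1$, $\kappa\equiv1$, and
\[
\gamma(m)=m+m^{2-1/q},\qquad G=\gamma'(M),\qquad\psi=1+N\psi_0.
\]
Here $N$ is so large that
\begin{equation}\label{eq:Nchoice}
\psi<-\gamma(M)\ \text{ on }S\cap\partial B_r,\qquad\tr_{n-1}D^2\psi\ge2+C_2(1+M)\ \text{ on }\overline{B_r}.
\end{equation}
The constant $C_2$ is determined in Step~2 and depends only on $q$, $M$ and the constant $C_0$ in \eqref{eq:D}.

The compact set $\Sigma=\partial B_r\cap\{\psi\ge-\gamma(M)\}$ is disjoint from $S$. Hence $u$ is $L_1$-Lipschitz on its closed $r_1$-neighbourhood $\Sigma'\subset B\setminus S$, for some $L_1$ and some $r_1\in(0,r)$. Fix $\eta$ so that \eqref{eq:small} holds and, in addition,
\[
GMV(\sigma_*)\le r_1,\qquad L_1GV(\sigma_*)\le1.
\]
Let $w_j$ be given by Lemma~\ref{lem:select}, and let $h_j$ be the corresponding number in \eqref{eq:h}. We claim that $h_j\to0$. If $h_j>0$, take a contact pair.

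{\bf Step 1.} Suppose that $x_1\in\partial B_r$. Since $v>0$, we have $x_1\in\Sigma$. By \eqref{eq:basic}, $x_2\in\Sigma'$ and $L_1d\le m$. Therefore
\[
h_j=w_j(x_1)-w_j(x_2)-m\le2\|w_j-u\|_{L^\infty(\Sigma')},
\]
and the right-hand side tends to zero.

{\bf Step 2.} Suppose that $x_1\in B_r$. By \eqref{eq:V} and the choice of $\gamma$, we have $\Lambda\ge1+c\,m^{-1/q}$ with $c=c(q,M)>0$. Thus $\Lambda^{-q}\le\min\{1,c^{-q}m\}$. We use \eqref{eq:D} with $\lambda=\Lambda/4$, together with $A_i\ge1$ and $1/W_i\le2Gv$. This gives
\[
\cD_i\le\frac\Lambda4\cB_i+C_1\Big(mv+\frac1{k_j}\Big),\qquad C_1=C_1(q,M,C_0).
\]
So the left-hand side of \eqref{eq:key} is at least
\[
\frac14(\mu\cB_1+\cB_2)-3C_1\Big(mv+\frac1{k_j}\Big)+(v-v_0)\big(\tr_{n-1}D^2\psi(x_1)-1\big).
\]
For the right-hand side, \eqref{eq:D} gives $0\le1-1/A_i\le C_0\cB_i$. Also $|F_i|\le\theta_jM$, and
\[
F_1-F_2\ge\theta_j(m+h_j)-d\ge\theta_jh_j-Gmv.
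\]
Hence the right-hand side of \eqref{eq:key} is at most
\[
-\theta_jh_j+Gmv+\theta_jM\big(P(v-v_0)+C_0(\mu\cB_1+\cB_2)\big).
\]
For large $j$ we have $\theta_jMP\le1$ and $\theta_jMC_0\le1/4$. With $C_2=3C_1+G$, we obtain
\[
\theta_jh_j+(v-v_0)\big(\tr_{n-1}D^2\psi(x_1)-2\big)\le C_2\Big(mv+\frac1{k_j}\Big).
\]
By \eqref{eq:basic} and \eqref{eq:Nchoice}, the second term on the left is at least $C_2mv$. Thus $h_j\le C_2/(k_j\theta_j)$, which tends to zero.

{\bf Step 3.} We have shown that $h_j\to0$. Passing to the limit in \eqref{eq:h} along a subsequence converging almost everywhere, we get
\[
\delta\big(x,(u(x)-u(y))_+\big)\le|x-y|\qquad\text{for almost all }x,y\in B_r.
\]
Near $x_0$ we have $\psi\ge1/2$, so $\delta(x,m)\ge V(1/2)m$. Hence $u$ is Lipschitz near $x_0$, which contradicts $x_0\in S$.
\end{proof}

Lemma~\ref{lem:white} now gives the following.

\begin{cor}\label{cor}
Under the assumptions of Theorem~\ref{thm:prop}, $u$ is locally Lipschitz in $\Omega$ if $\{a=0\}$ is a compact subset of $\Omega$, or if $\cH^{n-1}(\{a=0\})=0$. If $\{a=0\}$ lies in a smooth, connected, properly embedded hypersurface $\Gamma\subset\Omega$, then either $u$ is locally Lipschitz, or $\Gamma$ is minimal and $S_u^{\rm Lip}=\{a=0\}=\Gamma$.
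\end{cor}

\begin{remark}
The last alternative occurs. If $E$ minimises perimeter in $\Omega$ and $a=0$ on $\partial E$, then $\chi_E$ is a local minimiser, because $\varphi_{\rm dp}(x,t)\ge t$.
\end{remark}

\section{Particular choices of $\varphi$}\label{sec:particular}

We now apply Theorem~\ref{thm:lip} to two models and show that the hypotheses of both theorems are sharp. We write $x=(x',y)\in\R^{n-1}\times\R$. The first examples use the one-dimensional mechanism of \cite{GMS}.

\begin{lem}\label{lem:1d}
Let $\Omega$ be the unit ball. Let $\varphi=\varphi(y,t)$ satisfy $\varphi'_\infty\ge1$ and $\varphi'_\infty(0)=1$. Suppose that $\varphi'(y,s(y))=1$ for $y\ne0$, with $s\in L^1(-1,1)$. Then $u=\operatorname{sign}y+\int_0^ys$ is a bounded local minimiser.
\end{lem}

\begin{proof}
The conjugate $\varphi^*(y,1)=s(y)-\varphi(y,s(y))$ lies between $0$ and $s(y)$, so it is integrable. For all $v$, Young's inequality gives $\varphi(|Dv|)\ge D_yv-\varphi^*(y,1)\mathcal L^n$ as measures, with equality for $v=u$. Finally, $D_y(v-u)(U)=0$ if $\supp(v-u)\Subset U$.
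\end{proof}

\begin{prop}[Double phase]\label{prop:dp}
Let $q>1$ and $\varphi(x,t)=\sqrt{1+t^2}-1+a(x)t^q/q$. Given $\kappa$, consider the locally Lipschitz weights $a\ge0$ for which $\rho=a^{1/(q+1)}$ satisfies
\begin{equation}\label{eq:rho}
|\nabla\rho|\le\kappa(1/\rho)\qquad\text{almost everywhere in }\{a>0\}.
\end{equation}
For such weights, \eqref{N} holds with $C(q)\kappa$ in place of $\kappa$. If \eqref{O} holds, all locally bounded local minimisers are locally Lipschitz. If \eqref{O} fails, there is such a weight on the unit ball with a bounded local minimiser that has a jump.
\end{prop}

\begin{proof}
Let $t\ge1$ and $z=\rho t$. Then
\[
t^2\varphi''\ge c(q)\,\frac{1+z^{q+1}}t,\qquad\frac{\varphi'}t\le\frac{1+z^{q+1}}t.
\]
We have $\nabla a=0$ almost everywhere in $\{a=0\}$. In $\{a>0\}$, the monotonicity properties of $\kappa$ give
\[
|\nabla_x\varphi'|\le(q+1)\kappa(t/z)\frac{z^q}t\le(q+1)\kappa(t)\frac{\max\{z^q,z^{q-1}\}}t\le(q+1)\kappa(t)\frac{1+z^{q+1}}t.
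\]
This proves \eqref{N}, and under \eqref{O} Theorem~\ref{thm:lip} applies.

If \eqref{O} fails, define $\rho(y)$ by $|y|=\int_0^{\rho(y)}\dd z/\kappa(1/z)$. Then \eqref{eq:rho} holds, and $a=\rho^{q+1}$ is Lipschitz. Since $\varphi'(y,1/\rho)\ge1-\rho^2/2+\rho^2\ge1$, the solution of $\varphi'(y,s)=1$ satisfies $s\le1/\rho$. Moreover,
\[
\int_0\frac{\dd y}{\rho(y)}=\int_0\frac{\dd\rho}{\rho\,\kappa(1/\rho)}<\infty.
\]
So Lemma~\ref{lem:1d} applies.
\end{proof}

The bound $s\le1/\rho$ also shows that $a=|y|^\alpha$ admits a minimiser with a jump whenever $0<\alpha<q+1$. For $\alpha\ge q+1$, the function $\rho$ is locally Lipschitz and minimisers are regular. In particular, for $q=2$ the analytic weight $a=y^2$ does not suffice for regularity, while $a=|y|^3$ does.

\begin{prop}[Variable exponent]
Let $\varphi(x,t)=(1+t^2)^{p(x)/2}-1$ with $p\ge1$. If $p\in C^{1,1}_{\rm loc}(\Omega)$, then all locally bounded local minimisers are locally Lipschitz. For $p=1+|y|^\alpha$ with $0<\alpha<2$, there is a bounded local minimiser with a jump.
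\end{prop}

\begin{proof}
Since $p-1$ is non-negative and $C^{1,1}$, we have $|\nabla p|\le C\sqrt{p-1}$ locally. For $t\ge1$,
\[
\frac{t^2\varphi''}{\varphi'}=\frac{t(1+(p-1)t^2)}{1+t^2}\ge\max\Big\{\frac1{2t},\sqrt{p-1}\Big\},\qquad\frac{|\nabla_x\varphi'|}{\varphi'}\le2|\nabla p|\log(et).
\]
So \eqref{N} holds locally with $\kappa(t)=C\log(et)$, which satisfies \eqref{O}.

For the example, $\varphi'\ge pt/\sqrt{1+t^2}\ge1$ as soon as $t\ge(p-1)^{-1/2}$. Hence $s(y)\le|y|^{-\alpha/2}$, and Lemma~\ref{lem:1d} applies.
\end{proof}

\begin{remark}
The $C^{1,1}$ result uses an unbounded $\kappa$, so it needs \eqref{O} rather than a constant bound. In this model, and in Proposition~\ref{prop:dp} with $q\ge2$, the Euler--Lagrange equation is uniformly elliptic once the gradient is bounded. The classical theory \cite{LU68} then shows that $\nabla u$ is locally H\"older continuous. Theorem~\ref{thm:lip} also covers fast growth, such as $e^{p(x)t}-1$ with $p>0$ Lipschitz, and the area functional with a positive $C^{1,1}$ weight.
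\end{remark}

Finally, we show that $q+1$ cannot be lowered in Theorem~\ref{thm:prop} and Corollary~\ref{cor}. The example must have an edge that ends inside the domain, so it cannot be one-dimensional.

\begin{prop}[Double-phase total variation]
Let $1\le\alpha<q+1$, let $D=\{|x'|\le1,\ y=0\}$, and let $a=\dist(\cdot,D)^\alpha$. There are a domain $Q\supset D$ and a bounded local minimiser for $\varphi_{\rm dp}$ in $Q$ with a jump, although $a^{1/\alpha}$ is Lipschitz and $\{a=0\}$ is compact in $Q$.
\end{prop}

\begin{proof}
Choose $b\in(0,1)$ with $\alpha/(q+1)<b<\alpha/(q-1)$. Then $s=\alpha-b(q-1)$ satisfies $0<s<2b$. For $|x'|<1$ and $y>0$, put
\[
w=y^{1-b}+\tfrac12-3|x'|^2,\qquad\xi=\varphi_{\rm dp}'(x,|\nabla w|)\frac{\nabla w}{|\nabla w|}.
\]
With $c=1-b$ and $\Theta=(1+36|x'|^2y^{2b}/c^2)^{1/2}$, we have
\[
\xi=\big(1+c^{q-1}y^s\Theta^{q-1}\big)\,\Theta^{-1}\big(-6x'y^b/c,\ 1\big).
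\]
As $y\to0$, uniformly in $x'$,
\[
\xi\to e_n,\qquad\Div\xi=c^{q-1}s\,y^{s-1}(1+o(1))+O(y^{2b-1}).
\]
Since $0<s<2b$, we can fix $y_0>0$ such that $\Div\xi$ is positive and integrable on $Z=\{|x'|<1,\ 0<y<2y_0\}$ and $(2y_0)^{1-b}\le\frac12$.

Let $Q=\{|x'|<2,\ |y|<y_0\}$ and $Q'=\{|x'|<3,\ |y|<2y_0\}$, and put $g=\max\{-1,\min\{1,y/y_0\}\}$. By the direct method and truncation, $\cE(v)=\varphi_{\rm dp}(|Dv|)(Q')$ has a minimiser $u$ with $|u|\le1$ among the functions equal to $g$ on $Q'\setminus Q$. It is a local minimiser in $Q$. Since $a>0$ in $Z$, we have $u\in W^{1,1}(Z)$.

Let $\zeta=(w-u)_+$ in $Z$, and $\zeta=0$ elsewhere. As $w\le1-3|x'|^2$, the function $\zeta$ vanishes where $y>y_0$ or $|x'|^2>2/3$. So $u+\zeta$ is a competitor. In $Z$, convexity gives
\[
\varphi_{\rm dp}(x,|\nabla(u+\zeta)|)\le\varphi_{\rm dp}(x,|\nabla u|)+\xi\cdot\nabla\zeta.
\]
On $D$ the recession function equals $1$, and the size of the jump increases by at most the upper trace $\zeta^+$. By the Gauss--Green formula in $Z$,
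\[
0\le\cE(u+\zeta)-\cE(u)\le\int_Z\xi\cdot\nabla\zeta\,\dd x+\int_D\zeta^+\,\dd\cH^{n-1}=-\int_Z\zeta\Div\xi\,\dd x.
\]
Thus $\zeta=0$, that is, $u\ge w$ in $Z$. The function $-u(x',-y)$ is also a minimiser with values in $[-1,1]$, so it obeys the same bound. Hence $u$ jumps by at least $1-6|x'|^2$ across $\{|x'|^2<1/6,\ y=0\}$.
\end{proof}

\end{document}
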